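\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Val}{\mathrm{Val}}
\title{Diffusion and Budget-Feasible Procurement on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buying from strategic sellers under a hard budget is a basic problem in mechanism design. In a large market with additive values, a buyer who knows all sellers can obtain a $1-1/e$ fraction of the optimal value, and no more. When sellers must be invited by their own competitors through a social graph, only logarithmic approximations have been known. We close this gap. We give an incentive-compatible, individually rational and budget-feasible mechanism that obtains a $1-1/e-\varepsilon$ fraction of the optimum of the whole graph in every sufficiently large market. It runs in polynomial time on arbitrary directed graphs, and it needs no prior and no knowledge of the graph or its size. Its main component is a test built on graph cuts, which almost all sellers pass when the market is truly small and almost none can pass by making the market look small. The required market size is polylogarithmic in the range of the item values, and we show that a logarithmic dependence is necessary.
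\end{abstract}

\section{Introduction}
In a procurement auction, a buyer acquires goods or services from sellers whose costs are private. In applications such as crowdsourcing and data collection, the buyer has a fixed budget and wants as much value as it can pay for. \citet{singer} introduced budget-feasible mechanisms for this problem. For additive values the problem is well understood \citep{chen,gravin}. In particular, \citet{agn} showed that the optimal guarantee in large markets is $1-1/e$. These results assume that the buyer can address every seller. Often she knows only a few, and the others can be reached only through them. \emph{How much value must the buyer give up when the sellers have to recruit their own competitors?}

The conflict comes from the budget. A worker who shares a task budget with ten others earns far more than one who shares it with a million, so she prefers not to pass the task on. Compensating her is expensive, since the same million workers may be reachable only through a long chain of people, each of whom has the same claim.

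Incentives to invite were studied for the sale of an item by \citet{li17}. \citet{li19} developed the cut technique on which we build. They follow the sequence of nodes without which a bidder cannot be reached, evaluate each of them in the market left after a cut, and control the total payment by a telescoping sum. Later work treats procurement without a budget \citep{guo22}, multiple items \citep{guo25} and randomized sales \citep{zhang26}; see also the survey of \citet{survey}. The closest work is that of \citet{liu}, who posed the budget-feasible problem over graphs and obtained logarithmic approximations for large markets. To our knowledge, no constant approximation has been known, even for identical items.

We show that diffusion costs asymptotically nothing. In the first part of the paper, we turn the cuts of \citet{li19} into a \emph{critical diffusion test (CDT)}. It checks whether the market fits within a given capacity, and withholding invitations never helps a seller to pass it. In the second part, we combine the test with the price menus of \citet{agn} to obtain the \emph{budgeted diffusion mechanism (BDM)}. If item values lie in $[1,H]$ and the largest one present is $v_{\max}$, BDM procures value at least
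\[
\Bigl(1-\frac1e-\varepsilon\Bigr)\OPT-\mathrm{poly}\Bigl(\frac{1+\ln H}{\varepsilon}\Bigr)\,v_{\max}
\]
on every graph. The factor $1-1/e$ is optimal, and the second term does not depend on the number of sellers. BDM is deterministic for divisible items. For indivisible items it is truthful in expectation and never exceeds the budget. Finally, we show that the second term must grow at least as fast as $\ln H$, and that no constant factor is possible if a seller's outcome ignores her invitations.

\section{Preliminaries}
A buyer $s$ with budget $B>0$ is a node of a finite digraph $G=(V,E)$. Every other node $i$ is a seller with one item. The item's value to the buyer is $v_i\in[1,H]$, which the buyer observes once $i$ joins. Identical items correspond to $H=1$. Seller $i$ has a private type $t_i=(c_i,r_i)$, where $c_i\ge0$ is her cost and $r_i$ is her set of out-neighbors. She reports $t_i'=(c_i',r_i')$ with $r_i'\subseteq r_i$, which means that she invites the nodes in $r_i'$. The buyer invites all of her own neighbors. Let $N$ be the set of sellers reachable from $s$ along invitations, $n=|N|$ and $v_{\max}=\max_{i\in N}v_i$.

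\begin{defn}
A \emph{diffusion procurement mechanism} maps the values and reports of the sellers in $N$ to a purchased fraction $z_i\in[0,1]$ and a payment $x_i\ge0$ for each $i\in N$. It knows $B$ and $H$ in advance, and nothing else.
\end{defn}

Seller $i$'s utility is $x_i-c_iz_i$. A mechanism is \emph{individually rational} (IR) if this is non-negative whenever $c_i'=c_i$. It is \emph{incentive-compatible} (IC) if reporting $t_i$ maximizes it, whatever the other sellers report when invited. It is \emph{budget-feasible} if $\sum_ix_i\le B$ for all reports. We compare the value $\sum_iv_iz_i$ procured under truthful reports with
\[
\OPT=\max\Bigl\{\sum_{i\in N}v_iy_i:\ \sum_{i\in N}c_iy_i\le B,\ y\in[0,1]^N\Bigr\}.
\]
This benchmark uses every seller reachable in $G$ and pays only true costs. Items are divisible until Corollary~\ref{cor:round}.

The next notions, apart from the side, are those of \citet{li17,li19}.

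\begin{defn}
A seller $a$ is a \emph{critical diffusion node} of $i\in N$ if every path of invitations from $s$ to $i$ contains $a$. The \emph{critical diffusion sequence} $C_i$ lists these nodes in the order in which the paths meet them, ending with $i$. Let $D_a=\{i\in N:a\in C_i\}$ and $D_s=N$. The \emph{parent} $p(a)$ is the node before $a$ in $C_a$, or $s$ if there is none. The \emph{side} of $a$ is
\[
S_a=D_{p(a)}\setminus\bigl(D_a\cup\{p(a)\}\bigr).
\]
\end{defn}

The parent relation forms the dominator tree of the reported graph. For each node $p$, the sets $D_a$ of her children partition $D_p\setminus\{p\}$. Cutting $a$ leaves the market $N\setminus D_a$. Moving the cut from $p(a)$ to $a$ adds exactly the side $S_a$ and, if she is a seller, $p(a)$.

For $r\subseteq r_i'$, let $N_i(r)$ be the set of sellers who join if $i$ invites only $r$. We use three facts.
\begin{itemize}
\item[(F1)] The sequence $C_i$ and the sets $N\setminus D_a$ for $a\in C_i$ do not depend on $t_i'$. Indeed, a simple path to $i$ uses no invitation of $i$, and a path that avoids $a$ also avoids $i$.
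\item[(F2)] $N_i(\emptyset)=(N\setminus D_i)\cup\{i\}$ and $N_i(r)=N_i(\emptyset)\cup\bigcup_{j\in r}N_i(\{j\})$, because a simple path uses at most one invitation of $i$.
\item[(F3)] If $p(a)=i$, then $N_i(r)$ contains all of $D_a$ or none of it. If $a$ does not join, nobody in $D_a$ does. If $a$ joins, so does every $j\in D_a$: a simple path from $s$ to $j$ meets $i$ before $a$, so its part from $a$ onwards uses no invitation of $i$.
\end{itemize}

\section{Capacity Test on Graph}
This section studies a problem without money. Each seller $j$ has a weight $w_j\ge0$, and we want to admit the sellers only if their total weight is at most a capacity $X$. Write $w(A)=\sum_{j\in A}w_j$ and $\bar w_j=\min\{w_j,1\}$. Let $X=K^{13}$ for a real number $K\ge4$.

Two natural rules fail. Admitting everyone when $w(N)\le X$ rewards a seller for hiding her neighbors. Admitting $i$ when $w(N\setminus D_i)\le X$ removes this incentive, but on a very long path it still admits weight about $X$. A mechanism that tries many prices would then spend a full budget on each of them. We therefore ask a seller for evidence that she is not merely the end of a path that has been cut short. There are two kinds of evidence: large sides along her critical diffusion sequence, and the sellers she brings in.

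\begin{defn}\label{def:test}
For $a\in C_i$, let
\[
\kappa(a,i)=\max\Bigl\{1,\ \frac{4\,w(S_a)}{1+w(D_a\setminus D_i)}\Bigr\}.
\]
The \emph{score} of $i$ is $\Gamma_i=\prod_{a\in C_i}\kappa(a,i)^{1/5}$. A neighbor $j\in r_i'$ is \emph{safe} if $w(N_i(\{j\})\setminus\{i\})\le X$. If $r$ is the set of safe neighbors, the set of $i$'s \emph{recruits} is $U_i=N_i(r)\setminus N_i(\emptyset)$.
\end{defn}

\begin{algorithm}[t]
compute the dominator tree of the reported graph\;
\For{$i\in N$}{
compute $\Gamma_i$ and $U_i$\;
\eIf{$w(N\setminus D_i)\le X$ and $\bigl(\Gamma_i\ge K$ or $w(U_i)\ge K\bigr)$}{$i$ passes\;}{$i$ fails\;}
}
\caption{Critical Diffusion Test (CDT)\label{alg:cdt}}
\end{algorithm}

The test is given in Alg.~\ref{alg:cdt}. As a running example, take unit weights and an integer $K$. On a path all sides are empty, so all scores are $1$. If the path has at most $X$ sellers, all but the last $K$ pass through their recruits. If it has more than $X+1$ sellers, no neighbor is safe and everyone fails. A seller who cuts the path has no recruits, so she still fails. On a star centered at $s$, nobody has recruits. If it has $n$ sellers with $K^5\le n\le X$, all of them pass, because each score is $(4(n-1))^{1/5}\ge K$.

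The next two lemmas show that high scores are rare along any one sequence, but common among sellers who can recruit little.

\begin{lemma}\label{lem:path}
For every $h\in N$, $\ \sum_{i\in C_h}\bar w_i\Gamma_i\le1+w(N\setminus D_h)$.
\end{lemma}
\begin{proof}
Rename the nodes so that $C_h=(1,\dots,m)$. For $k\le q\le m$, define $Y_{k,q}=1+w(D_k\setminus D_q)$ and
\[
M_{k,q}=\sum_{i=k}^q\bar w_i\prod_{a=k+1}^i\kappa(a,i)^{1/5},\qquad
M'_{k,q}=\sum_{i=k}^q\bar w_i\prod_{a=k}^i\kappa(a,i)^{1/5}.
\]
Let $M_{k,k-1}=0$. We prove by downward induction on $k$ that, for all $q\ge k$,
\begin{equation}\label{eq:ind}
M_{k,q}\le Y_{k,q}\quad\text{and}\quad M'_{k,q}\le Y_{k,q}+w(S_k).
\end{equation}
For $q=k$, the first inequality reads $\bar w_k\le1$. For $q>k$, the induction hypothesis gives
\[
M_{k,q}=\bar w_k+M'_{k+1,q}\le w_k+w(S_{k+1})+Y_{k+1,q}=Y_{k,q}.
\]
For the second inequality, let $\psi(y)=\max\{1,4w(S_k)/y\}^{1/5}-1$ for $y>0$. This function is non-negative and non-increasing, and $\int_0^\infty\psi=5w(S_k)-4w(S_k)=w(S_k)$. Since $M_{k,i}\le Y_{k,i}$ for every $i\ge k$,
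\[
M'_{k,q}-M_{k,q}=\sum_{i=k}^q(M_{k,i}-M_{k,i-1})\,\psi(Y_{k,i})
\le\sum_{i=k}^q\int_{M_{k,i-1}}^{M_{k,i}}\psi\le w(S_k).
\]
This proves \eqref{eq:ind}. The sum in the lemma is $M'_{1,m}$, and $Y_{1,m}+w(S_1)=1+w(N\setminus D_h)$.
\end{proof}

Call a node $p\in N\cup\{s\}$ \emph{thin} if $w(D_p\setminus\{p\})<K$. The following proof separates heavy and light children in the manner of \citet{st}.

\begin{lemma}\label{lem:tree}
$\sum_{i\in N\text{ thin}}\bar w_i\Gamma_i^{-5}\le\sqrt{(K+1)\,w(N)}$.
\end{lemma}
\begin{proof}
Let $A=\sqrt{K+1}$. For $p\in N\cup\{s\}$, with $C_s=\emptyset$, define
\[
R(p)=\sum_{i\in D_p\text{ thin}}\bar w_i\prod_{a\in C_i\setminus C_p}\frac1{\kappa(a,i)}.
\]
Clearly $R(p)\le w(D_p)$. We show by induction from the leaves that $R(p)\le A\sqrt{w(D_p)}$. The case $p=s$ is the lemma.

If $p$ is thin, then $R(p)\le\min\{w(D_p),K+1\}\le A\sqrt{w(D_p)}$.

Otherwise, let $y=w(D_p\setminus\{p\})\ge K$, and let $y_a=w(D_a)$ for each child $a$ of $p$. Then $\sum_ay_a=y$, and $p$ herself contributes nothing to $R(p)$. Call $a$ light if $y_a\le y/2$. For a light child, $w(S_a)=y-y_a\ge y/2$, so $\kappa(a,i)\ge2y/(1+y_a)$ for all $i\in D_a$. Hence $D_a$ contributes at most
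\[
\frac{R(a)(1+y_a)}{2y}\le\frac{y_a+Ay_a^{3/2}}{2y}
\le\frac{y_a\bigl(1+A\sqrt{y/2}\bigr)}{2y}\le\frac{Ay_a}{2\sqrt y},
\]
where the last step uses $A\sqrt y\ge4$. If all children are light, then $R(p)\le A\sqrt y/2$. If not, exactly one child $b$ is not light, and the concavity of the square root gives
\[
R(p)\le A\sqrt{y_b}+\frac{A(y-y_b)}{2\sqrt y}\le A\sqrt y\le A\sqrt{w(D_p)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:test}
The critical diffusion test has the following properties on every graph.
\begin{itemize}
\item[1.] Diffusion monotonicity: the verdict on $i$ does not depend on $w_i$. If $i$ passes, she also passes when she invites more neighbors.
\item[2.] Completeness: if $w(N)\le X$, then $\sum_{i\text{ fails}}\bar w_i\le2X/K$.
\item[3.] Soundness: if $K/X\le\varepsilon\le1$ and $w(N)>(1+\varepsilon)X$, then $\sum_{i\text{ passes}}\bar w_i\le8X/(\varepsilon K)$.
\end{itemize}
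\end{theorem}
\begin{proof}
Property 1. By (F1), the sets $N\setminus D_i$, $S_a$ and $D_a\setminus D_i$ for $a\in C_i$ do not depend on $i$'s report, and none of them contains $i$. Whether a given neighbor is safe depends neither on $w_i$ nor on $i$'s other invitations. So $U_i$, which does not contain $i$, can only grow with $r_i'$.

Property 2. Here every neighbor is safe, so $U_i=D_i\setminus\{i\}$. A seller who fails is therefore thin and has $\Gamma_i<K$. By Lemma~\ref{lem:tree}, the sum is at most $K^5\sqrt{2K\cdot K^{13}}\le2K^{12}=2X/K$.

Property 3. Only sellers in $Z=\{i:w(N\setminus D_i)\le X\}$ can pass. Let $Z^*$ consist of those $h\in Z$ for which $D_h$ contains no other member of $Z$. The sequences $C_h$ with $h\in Z^*$ cover $Z$. The sets $D_h$ with $h\in Z^*$ are disjoint, and each has weight at least $w(N)-X>\varepsilon X$. Fixing one of them, all the others lie in its complement, whose weight is at most $X$. Hence $|Z^*|\le1+1/\varepsilon\le2/\varepsilon$.

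Fix $h\in Z^*$. By Lemma~\ref{lem:path}, the sellers of $C_h$ with $\Gamma_i\ge K$ have total $\bar w$-weight at most $(X+1)/K$.

Next, let $i\in C_h\setminus\{h\}$, let $a$ be her successor in $C_h$, and suppose that $w(D_i\setminus D_a)<K$. If $N_i(\{j\})$ contains $D_a$, then
\[
w(N_i(\{j\})\setminus\{i\})\ge w(N)-w(D_i\setminus D_a)>(1+\varepsilon)X-K\ge X,
\]
so $j$ is not safe. By (F2) and (F3), $U_i\subseteq D_i\setminus D_a$, and thus $w(U_i)<K$. As $i$ varies, the sets $D_i\setminus D_a$ are disjoint subsets of $N\setminus D_h$, so at most $X/K$ of them have weight $K$ or more. Counting $h$ as well, at most $X/K+1$ sellers of $C_h$ have $w(U_i)\ge K$.

The passing sellers of $C_h$ thus have total $\bar w$-weight at most $(X+1)/K+X/K+1\le4X/K$. Summing over $Z^*$ finishes the proof.
\end{proof}

\section{Procurement Mechanism on Graph}
This section uses the test to decide which prices each seller is offered. We take the following menu, and the inequality behind its analysis, from \citet{agn}.

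\begin{defn}
Let $P(z)=ez+1-e^z$. The \emph{menu at rate} $\rho>0$ pays seller $i$ the amount $\rho v_iP(z)$ for a fraction $z\in[0,1]$ of her item. Her best choice at her reported cost, and the payment for it, are
\[
z_i[\rho]=\ln\max\Bigl\{1,\ e-\frac{c_i'}{\rho v_i}\Bigr\},\qquad x_i[\rho]=\rho v_iP(z_i[\rho]).
\]
We set $z_i[0]=x_i[0]=0$.
\end{defn}

On $[0,1]$, $P$ is concave and increasing, with $P(0)=0$, $P(1)=1$ and $P'(0)=e-1$. So $z_i[\rho]$ and $x_i[\rho]$ are non-decreasing in $\rho$, and
\begin{equation}\label{eq:menu}
x_i[\rho]\le\rho v_i,\qquad \rho v_iz_i[\rho]\le x_i[\rho]\le(e-1)\rho v_iz_i[\rho].
\end{equation}
Since $ez-P(z)=e^z-1$, for every $y\in[0,1]$ we also have
\begin{equation}\label{eq:key}
e\,v_iz_i[\rho]-\frac{x_i[\rho]}\rho=\max\Bigl\{0,(e-1)v_i-\frac{c_i'}\rho\Bigr\}\ge y\Bigl((e-1)v_i-\frac{c_i'}\rho\Bigr).
\end{equation}

Fix $\varepsilon\in(0,1/10]$ and set
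\[
K_0=\frac{2000(1+\ln H)}{\varepsilon^4},\qquad X_0=K_0^{13},\qquad B'=(1-2\varepsilon)B,
\]
\[
\rho_\ell=\frac{B'}{X_0}(1+\varepsilon)^{-\ell},\qquad\alpha_m=(1+\varepsilon)^{-m},\qquad L=1+\lceil\log_{1+\varepsilon}(nH)\rceil.
\]
The total payment can jump by a large factor between consecutive rates, so we interpolate between them.

\begin{defn}
A \emph{plan} is a pair $(\ell,m)\in\{0,\dots,L\}^2$. It stands for offering rate $\rho_\ell$ with probability $\alpha_m$ and rate $\rho_{\ell+1}$ otherwise. Its expense on seller $j$ and its total expense are
\[
g_j=\alpha_mx_j[\rho_\ell]+(1-\alpha_m)x_j[\rho_{\ell+1}],\qquad T(\ell,m)=\sum_{j\in N}g_j.
\]
Let $\delta=\alpha_m\min\{\rho_0,\rho_\ell H\}$. Seller $i$ \emph{qualifies} for the plan if $\rho_\ell v_i\le\rho_0$ and she passes the CDT with weights $w_j=g_j/\delta$ and capacity $X=B'/\delta$.
\end{defn}

We order the plans lexicographically, so earlier plans are more generous. The test of plan $(\ell,m)$ has $w(N)/X=T(\ell,m)/B'$, and its parameter $K=X^{1/13}$ equals
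\begin{equation}\label{eq:K}
K_{\ell,m}=K_0\bigl(\alpha_m\min\{1,H(1+\varepsilon)^{-\ell}\}\bigr)^{-1/13}\ge K_0.
\end{equation}
In particular $K\ge4$ and $K/X\le\varepsilon$. If $\rho_\ell v_i\le\rho_0$, then \eqref{eq:menu} gives
\begin{equation}\label{eq:unit}
\alpha_mx_i[\rho_\ell]\le\min\{g_i,\delta\}=\delta\bar w_i.
\end{equation}

\begin{algorithm}[t]
\For{each plan $(\ell,m)$}{run its CDT and record who qualifies\;}
\For{$i\in N$}{
for $\xi\in(0,1]$, let $\sigma_i(\xi)$ be the largest $\rho_\ell$ such that $i$ qualifies for a plan $(\ell,m)$ with $\alpha_m\ge\xi$, or $0$ if there is none\;
set $z_i=\int_0^1z_i[\sigma_i(\xi)]\,d\xi$ and $x_i=\int_0^1x_i[\sigma_i(\xi)]\,d\xi$\;
}
\caption{Budgeted Diffusion Mechanism (BDM)\label{alg:bdm}}
\end{algorithm}

The budgeted diffusion mechanism, given in Alg.~\ref{alg:bdm}, offers each seller the best rate for which she qualifies. It runs $(L+1)^2$ tests, and its integrals are sums of $L+1$ terms. It therefore takes polynomially many arithmetic operations, counting logarithms and powers. A seller who invites more neighbors sells weakly more, so the rule is invitation-promoted in the terminology of \citet{guo25}.

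For example, consider a very long path of $n$ sellers with identical items and zero costs. Nobody qualifies for a rate far above $B/n$, and nobody can do so by cutting the path. All but the last $O(n^{1/13})$ sellers qualify for a rate close to $B/n$ and sell their whole items.

\begin{theorem}\label{thm:ic}
The budgeted diffusion mechanism is individually rational and incentive-compatible.
\end{theorem}
\begin{proof}
Fix the other sellers' reports and fix $\xi$. In every test, $c_i'$ affects only the weight $w_i$. By diffusion monotonicity, $\sigma_i(\xi)$ does not depend on $c_i'$. If $i$ invites more neighbors, then $L$ does not decrease, and she still qualifies for every plan for which she qualified before. So $\sigma_i(\xi)$ is largest when $r_i'=r_i$.

At a given rate $\rho$, reporting $c_i$ yields utility $\max_{z\in[0,1]}\{\rho v_iP(z)-c_iz\}$, and no other report yields more. This maximum is non-negative and non-decreasing in $\rho$. Integrating over $\xi$ proves both claims.
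\end{proof}

\begin{theorem}\label{thm:budget}
For all reports, the budgeted diffusion mechanism pays at most $(1-2\varepsilon^2)B$.
\end{theorem}
\begin{proof}
Call a plan \emph{excessive} if its total expense is greater than $(1+\varepsilon)B'$. Not all plans are excessive, because
\begin{equation}\label{eq:last}
T(L-1,0)\le\rho_{L-1}nH\le\rho_0\le B'.
\end{equation}
Let $(\ell^*,m^*)$ be the first plan that is not excessive. If the rate $\sigma_i(\xi)$ comes from this plan or a later one, it is at most $\rho_{\ell^*}$ when $\xi\le\alpha_{m^*}$, and at most $\rho_{\ell^*+1}$ otherwise. Such rates account for total payments of at most $T(\ell^*,m^*)\le(1+\varepsilon)B'$.

Every other positive rate comes from an excessive plan $(\ell,m)$. By \eqref{eq:unit} and soundness, that plan accounts for at most
\[
\sum_{i\text{ qualifies}}\alpha_mx_i[\rho_\ell]\le\delta\cdot\frac{8X}{\varepsilon K_{\ell,m}}=\frac{8B'}{\varepsilon K_{\ell,m}}.
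\]
We have $\sum_{m\ge0}(1+\varepsilon)^{-m/13}\le1+13/\ln(1+\varepsilon)\le15/\varepsilon$, and hence
\[
\sum_{\ell\ge0}\min\{1,H(1+\varepsilon)^{-\ell}\}^{1/13}\le\lceil\log_{1+\varepsilon}H\rceil+\frac{15}\varepsilon\le\frac{16(1+\ln H)}\varepsilon.
\]
By \eqref{eq:K}, all excessive plans together account for at most
\[
\frac{8B'}{\varepsilon}\cdot\frac{240(1+\ln H)}{\varepsilon^2K_0}\le\varepsilon B.
\]
The total is at most $(1+\varepsilon)(1-2\varepsilon)B+\varepsilon B=(1-2\varepsilon^2)B$.
\end{proof}

We now prove the main guarantee.

\begin{theorem}\label{thm:value}
On every graph, the budgeted diffusion mechanism procures value at least
\[
\Bigl(1-\frac1e-9\varepsilon\Bigr)\OPT-4X_0v_{\max}.
\]
\end{theorem}
\begin{proof}
Let $(\ell,m)$ be the first plan with $T:=T(\ell,m)\le B'$. By \eqref{eq:last}, it exists and $\ell\le L-1$. Let $Q=B/\rho_\ell$, and let
\[
\Val=\sum_{j\in N}v_j\bigl(\alpha_mz_j[\rho_\ell]+(1-\alpha_m)z_j[\rho_{\ell+1}]\bigr)
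\]
be the value of offering this plan to everyone. The true cost of that purchase is at most $T\le B$, so $\Val\le\OPT$. By \eqref{eq:menu},
\begin{equation}\label{eq:val}
\frac{T}{(e-1)\rho_\ell}\le\Val\le\frac T{\rho_{\ell+1}}\le Q.
\end{equation}
Apply \eqref{eq:key} at both rates, with $y$ an optimal solution. Averaging over the two rates and summing over the sellers gives
\begin{equation}\label{eq:dual}
e\,\Val\ge\frac T{\rho_\ell}+(e-1)\OPT-(1+\varepsilon)Q.
\end{equation}

Case 1: $\rho_\ell v_{\max}\ge\rho_0$. Then $Q\le Bv_{\max}/\rho_0\le\frac54X_0v_{\max}$. By \eqref{eq:val} and \eqref{eq:dual}, $\OPT\le\frac{e+1+\varepsilon}{e-1}Q\le3Q\le4X_0v_{\max}$. The claimed bound is then at most zero.

Case 2: $\rho_\ell v_{\max}<\rho_0$. Then $\ell\ge1$, and the preceding plan has total expense above $B'$. If $m\ge1$, that expense is $T(\ell,m-1)\le(1+\varepsilon)T$. If $m=0$, it is
\[
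T(\ell-1,L)\le T+\alpha_L\rho_0nH\le T+\rho_0\le T+\varepsilon B.
\]
Either way, $T\ge(1-3\varepsilon)B$. Now \eqref{eq:val} gives $Q\le3\Val\le3\OPT$, and \eqref{eq:dual} gives
\[
\Val\ge(1-1/e)\OPT-2\varepsilon Q.
\]

It remains to compare BDM with $\Val$. A seller who qualifies for $(\ell,m)$ has $\sigma_i(\xi)\ge\rho_\ell$ for $\xi\le\alpha_m$. A seller who qualifies for $(\ell+1,0)$ has $\sigma_i(\xi)\ge\rho_{\ell+1}$ for all $\xi$. In the present case, qualifying for either plan is the same as passing its test. Since $T(\ell+1,0)\le T\le B'$, completeness applies to both tests. By \eqref{eq:menu} and \eqref{eq:unit}, the value lost through the first test is at most
\[
\sum_{i\text{ fails}}\alpha_mv_iz_i[\rho_\ell]\le\frac\delta{\rho_\ell}\sum_{i\text{ fails}}\bar w_i\le\frac{2B'}{\rho_\ell K_0}\le\frac{2Q}{K_0}.
\]
In the same way, the second test loses at most $2(1+\varepsilon)Q/K_0$. The two losses add up to at most $\varepsilon Q$. So BDM procures at least $(1-1/e)\OPT-3\varepsilon Q\ge(1-1/e-9\varepsilon)\OPT$.
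\end{proof}

As in \citet{agn}, indivisible items are handled by rounding. We use the pairwise rounding of \citet{srinivasan}, with prices as weights.

\begin{corollary}\label{cor:round}
For indivisible items, there is a mechanism that is IC in expectation, is IR and budget-feasible in every realization, and meets the bound of Theorem~\ref{thm:value} in expectation.
\end{corollary}
\begin{proof}
For each $i$ with $z_i>0$, we buy the item with probability $z_i$ at the price $q_i=x_i/z_i$. This preserves expected utilities and expected value. We have $q_i\ge c_i'$. Since $\sigma_i(\xi)v_i\le\rho_0$, \eqref{eq:menu} also gives $0<q_i\le(e-1)\rho_0\le2\varepsilon^2B$.

The purchases are correlated as follows. While two coordinates of $z$ are fractional, move them in opposite directions, keeping $\sum_iq_iz_i$ fixed, until one of them is integral. Choose between the two directions with the probabilities that preserve expectations. Round the last fractional coordinate, if any, on its own. The total payment grows by at most one price, so it is at most $B$ by Theorem~\ref{thm:budget}.
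\end{proof}

\section{Limits of Procurement on Graph}
This section shows which features of BDM are unavoidable. First, the factor $1-1/e$ is optimal. \citet{agn} prove that no truthful, IR and budget-feasible mechanism, randomized or not, guarantees a larger constant fraction of the optimum, even for identical items in arbitrarily large markets. Their setting is our model on a star.

The next two limits arise only on graphs. In both, $\alpha\in(0,1]$ and $C\ge0$ do not depend on the instance. Both also hold for randomized mechanisms, with $z_i$ and $x_i$ read as expectations. The first explains why the test has to count recruits.

\begin{prop}
Suppose that a mechanism is IR and budget-feasible, and that $(z_i,x_i)$ never depends on $r_i'$. Then it cannot guarantee value $\alpha\OPT-C$, even for identical items on paths.
\end{prop}
\begin{proof}
Choose positive integers $R\ge8/\alpha$, $n_0\ge4C/\alpha$ and $k>2/\alpha$. Form a path of $k$ consecutive blocks, where block $t$ has $n_t=n_0R^t$ sellers of cost $B/n_t$. On the path consisting of the first $t$ blocks, $\OPT\ge n_t$, and the earlier blocks hold at most $2n_t/R\le\alpha n_t/4$ items. The guarantee forces the mechanism to buy at least $\alpha n_t/2$ items from block $t$, and IR forces it to pay that block at least $\alpha B/2$.

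On every initial part of the path that contains her, a seller is paid what she would be paid if she invited nobody. So on the full path the payments total at least $k\alpha B/2>B$.
\end{proof}

The second shows that the market must be large compared with $\ln H$. Without a graph, \citet{agn} need no such condition.

\begin{theorem}\label{thm:lower}
If an IC, IR and budget-feasible mechanism procures at least $\alpha\OPT-Cv_{\max}$ on all trees with values in $[1,H]$, then
\[
C\ge\frac{\alpha^2\ln H}{8\ln(8/\alpha)}-\frac\alpha4.
\]
\end{theorem}
\begin{proof}
Let $R=8/\alpha$, $k=\lfloor\log_RH\rfloor+1$ and $m=\lfloor4C/\alpha\rfloor+1$. We build a tree in stages $t=0,\dots,k-1$, starting from $i_{-1}=s$. In stage $t$, give $i_{t-1}$ exactly $m$ new neighbors, each of value $R^t$ and cost $B/m$. Call the resulting instance $I_t$.

In $I_t$ we have $\OPT\ge mR^t$ and $Cv_{\max}\le\alpha mR^t/4$. The earlier stages hold value at most $2mR^{t-1}=\alpha mR^t/4$. So the mechanism buys at least $\alpha m/2$ of the new items. Some new seller $i_t$ has $z_{i_t}\ge\alpha/2$, and by IR she is paid at least $\alpha B/(2m)$. Change her cost to zero and go on to the next stage.

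In the final instance, each $i_t$ has cost zero and can reproduce $I_t$ by reporting $(B/m,\emptyset)$. By IC, her truthful payment is at least $\alpha B/(2m)$. Budget feasibility gives $m\ge\alpha k/2$. Hence $C\ge\alpha(m-1)/4\ge\alpha^2k/8-\alpha/4$, and $k\ge\log_RH$.
\end{proof}

\section{Conclusions}
We have determined the optimal guarantee for budget-feasible procurement with additive values in large markets on graphs. It is $1-1/e$, the same as when the buyer knows every seller. The proof compares the successive cuts along a seller's critical diffusion sequence. This separates the many sellers at the true boundary of a market from the few who could create a false boundary by withholding invitations.

The result is asymptotic. We have not optimized the polynomial in Theorem~\ref{thm:value}, which is far too large for practical use, and a gap remains between it and Theorem~\ref{thm:lower}. It is also open whether a constant factor is possible on graphs for submodular values, or when sellers can create false identities.

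\begin{thebibliography}{99}

\bibitem[Anari et~al.(2014)]{agn}
Nima Anari, Gagan Goel, and Afshin Nikzad.
\newblock Mechanism design for crowdsourcing: An optimal $1-1/e$ competitive budget-feasible mechanism for large markets.
\newblock In {\em FOCS}, 2014.

\bibitem[Chen et~al.(2011)]{chen}
Ning Chen, Nick Gravin, and Pinyan Lu.
\newblock On the approximability of budget feasible mechanisms.
\newblock In {\em SODA}, 2011.

\bibitem[Gravin et~al.(2020)]{gravin}
Nick Gravin, Yaonan Jin, Pinyan Lu, and Chenhao Zhang.
\newblock Optimal budget-feasible mechanisms for additive valuations.
\newblock {\em ACM Transactions on Economics and Computation}, 8(4), 2020.

\bibitem[Guo and Hao(2021)]{survey}
Yuhang Guo and Dong Hao.
\newblock Emerging methods of auction design in social networks.
\newblock In {\em IJCAI}, 2021.

\bibitem[Guo et~al.(2022)]{guo22}
Yuhang Guo, Dong Hao, and Bin Li.
\newblock Combinatorial procurement auction in social networks.
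\newblock arXiv:2208.14591, 2022.

\bibitem[Guo et~al.(2025)]{guo25}
Yuhang Guo, Dong Hao, Bin Li, Mingyu Xiao, and Bakh Khoussainov.
\newblock Strategyproofness and monotone allocation of auction in social networks.
\newblock In {\em IJCAI}, 2025.

\bibitem[Li et~al.(2017)]{li17}
Bin Li, Dong Hao, Dengji Zhao, and Tao Zhou.
\newblock Mechanism design in social networks.
\newblock In {\em AAAI}, 2017.

\bibitem[Li et~al.(2019)]{li19}
Bin Li, Dong Hao, Dengji Zhao, and Makoto Yokoo.
\newblock Diffusion and auction on graphs.
\newblock In {\em IJCAI}, 2019. arXiv:1905.09604.

\bibitem[Liu et~al.(2021)]{liu}
Xiang Liu, Weiwei Wu, Minming Li, and Wanyuan Wang.
\newblock Budget feasible mechanisms over graphs.
\newblock In {\em AAAI}, 2021.

\bibitem[Singer(2010)]{singer}
Yaron Singer.
\newblock Budget feasible mechanisms.
\newblock In {\em FOCS}, 2010.

\bibitem[Sleator and Tarjan(1983)]{st}
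Daniel~D. Sleator and Robert~E. Tarjan.
\newblock A data structure for dynamic trees.
\newblock {\em Journal of Computer and System Sciences}, 26(3):362--391, 1983.

\bibitem[Srinivasan(2001)]{srinivasan}
Aravind Srinivasan.
\newblock Distributions on level-sets with applications to approximation algorithms.
\newblock In {\em FOCS}, 2001.

\bibitem[Zhang et~al.(2026)]{zhang26}
Xinlun Zhang, Zhechen Li, Yongzhi Cao, Yu Huang, and Hanpin Wang.
\newblock Probabilistic mechanism design in diffusion auctions.
\newblock arXiv:2605.17221, 2026.

\end{thebibliography}
\end{document}
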